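\documentclass[12pt,reqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Char}{\mathrm{ch}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title{Vector bundles over even quantum spheres\\ via translation functors}
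\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mudrov's decomposition theorem for tensor products of
finite-dimensional $U_q(\so(2n+1))$-modules with the base module of the quantum sphere $\Sbb^{2n}$.
It rests on the observation that every pseudo-parabolic Verma module is a translate of the base module.
The proof uses no extremal projectors, contravariant forms or classical limits.
It also shows that these modules are irreducible for every $q$ that is not a root of unity,
as Mudrov conjectured.
\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37, 53D55.}

\section{Introduction}

In this paper we reprove the theorem on which Mudrov \cite{M} bases the quantization of
equivariant vector bundles over the sphere $\Sbb^{2n}$, $n\geqslant 1$.
Put $\g=\so(2n+1)$ and $\kk=\so(2n)$. The quantized coordinate ring of the sphere acts on a
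highest weight $U_q(\g)$-module $M$, the base module, and vector bundles come from direct summands
of $V\tp M$ with $V$ finite-dimensional. The theorem, \cite[Theorem 3.7]{M}, says that for all $q$ not
a root of unity $V\tp M$ is a direct sum of irreducible modules, one for each irreducible
$\kk$-constituent $X$ of $V$, with characters $\Char(X)\Char(M)$.
For generic $q$ it identifies the summands with the pseudo-parabolic Verma modules $M_{X,\la}$,
which are defined by generators and relations.
That this identification holds for all $q$ is Conjecture 1 of \cite{M}.

The difficulty is that $\kk$ is not a Levi subalgebra, so there is no evident quantum subgroup
$U_q(\kk)\subset U_q(\g)$ to induce from. The proof in \cite{M} combines a criterion for complete
reducibility in terms of contravariant forms \cite{M3}, singular vectors built from shifted extremal
projectors, a character estimate at $q\to 1$, and induction on the rank.
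For non-generic $q$ it is completed in \cite{M5}, where the form is computed through a regularized
extremal projector. This technique was then applied to the quaternionic projective plane \cite{JM}
and, allowing exceptional values of $q$, to semi-simple conjugacy classes of classical groups \cite{M6}.

We use the center of $U_q(\g)$ instead. On the weights that occur in $V\tp M$, central characters
distinguish exactly the shifted orbits of the Weyl group of $\kk$.
So one can tensor the defining presentation of $M$ with a suitable finite-dimensional module and project
to a block. The result is the defining presentation of $M_{X,\la}$. This follows from one inequality
between lengths of weights, and the same inequality shows that $M_{X,\la}$ is irreducible.
A comparison of characters then decomposes every $V\tp M$.
The only explicit computations concern $M$ itself and take place in rank two.
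All $q$ are treated at once, so we obtain the conjecture together with the theorem;
we are not aware of an earlier proof of it.

The method is the translation principle of Jantzen and Zuckerman \cite{J1,Zu}, and
Lemma \ref{length} adapts its key lemma, cf. \cite[Chapter 7]{Hum}.
For $U(\g)$, presentations of irreducible modules with regular dominant non-integral highest
weights go back to Gabber and Joseph \cite{GJ}.
The character and irreducibility of $M$ are known from \cite{M1}; it is a $q$-oscillator
representation, cf. \cite{KO}. We reprove these facts by restricting to a Levi subalgebra,
as is done in \cite{JM} for another base module. No result of \cite{M,M1,M3,M5,M6,JM} is used in the proofs.

The paper is organized as follows. Section 2 lists the standard facts we need and determines the blocks.
Section 3 describes the base module and proves the theorem.
Section 4 derives the projective modules over the quantum sphere.
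Appendix A recalls why the Verma submodules in the definition of $M_{X,\la}$ are unique.

\section{Blocks at the base weight}

This section is preparatory. We fix notation, mostly that of \cite{M}, and find the central
characters on the coset of the weight lattice that contains the base weight.

\subsection{Notation and standard facts}

Let $\ve_1,\ldots,\ve_n$ be an orthonormal basis of short roots of $\g$. The simple roots are
$\al_1=\ve_1$ and $\al_i=\ve_i-\ve_{i-1}$, $i\geqslant 2$, and the weight lattice is
$\La=\Z^n\cup(\Z+\frac12)^n$. The roots of $\kk$ are the long roots. Its simple roots are
$\Pi_\kk=\{\dt,\al_2,\ldots,\al_n\}$ with $\dt=\ve_1+\ve_2$; for $n=1$ this set is empty.
Its Weyl group $W_\kk$ acts by permutations and even numbers of sign changes.
The half-sums of positive roots of $\kk$ and $\g$ are
$$
\ka=\sum_i(i-1)\ve_i,\qquad \rho=\ka+\tfrac12\sum_i\ve_i .
$$
We put $w\cdot\xi=w(\xi+\ka)-\ka$ for $w\in W_\kk$. Let $\La^+_\kk\subset\La$ be the set of
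$\kk$-dominant weights and $X_\xi$ the irreducible $\kk$-module of highest weight $\xi\in\La^+_\kk$.

Throughout, $q\in\C^\times$ is not a root of unity. We fix $\log q$ to define $q^z$ and write
$[z]=\frac{q^z-q^{-z}}{q-q^{-1}}$. The algebra $U_q(\g)$ has generators $e_i,f_i,q^{\pm h_i}$, where
$q^{h_i}$ acts on a vector of weight $\mu$ by $q^{(\mu,\al_i)}$ and $[e_i,f_j]=\dt_{ij}[h_i]$.
The coproduct of $e_i$ is $e_i\tp q^{h_i}+1\tp e_i$. The Serre relations that involve $f_1$ are
\begin{equation}\label{serre}
f_1f_i=f_if_1\ \ (i\geqslant 3),\qquad
f_2^2f_1-[2]f_2f_1f_2+f_1f_2^2=0,\qquad
f_1\hat f_\dt=\hat f_\dt f_1,
\end{equation}
where $\hat f_\dt=f_1^2f_2-[2]f_1f_2f_1+f_2f_1^2$.
A singular vector is a non-zero weight vector killed by all $e_i$.

The base weight $\la$ is fixed by
$$
(\la,\ve_1)=\ldots=(\la,\ve_n)=a,\qquad q^{2a+1}=-1 .
$$
For $\xi\in\La$ let $Z(\xi)$ be the Verma module of highest weight $\la+\xi$.
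Let $\Oc_\la$ be the category of weight modules with finite-dimensional weight spaces whose weights
lie in $\la+\La$ and are bounded from above by a finite set. Every non-zero module in $\Oc_\la$ has
a maximal weight and therefore a singular vector. Let $\Fin_q(\g)$ be the category of
finite-dimensional modules with weights in $\La$; it includes the spin modules.

We use the following standard facts about quantum groups.
\begin{itemize}
\item[(A)] The subalgebra $U_q(\g_-)$ generated by the $f_i$ is a Noetherian domain with a PBW basis \cite{DCK}.
Thus non-zero maps between Verma modules are injective, and $D\,\Char\, Z(\xi)=e^{\la+\xi}$, where
$D=\prod_{\al>0}(1-e^{-\al})$ is the product over the positive roots of $\g$.
\item[(B)] The category $\Fin_q(\g)$ is semi-simple, and its irreducible modules have the classical characters.
Each is the quotient of the Verma module of its highest weight $\mu$ by the relations
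$f_i^{(\mu,\al_i^\vee)+1}1_\mu=0$. The same holds for $U_q(\sll(n))$, see \cite{J2}.
\item[(C)] For $V\in\Fin_q(\g)$, the module $V\tp Z(\eta)$ has a finite filtration with factors
$Z(\eta+\nu)$, where $\nu$ runs over the weights of $V$ with multiplicities.
This is the tensor identity, cf. \cite[\S3.6]{Hum}.
\item[(D)] For each $E\in\Fin_q(\g)$ there is a central element $z_E\in U_q(\g)$, the quantum trace over $E$ of
$\mathcal R_{21}\mathcal R$, that acts on a singular vector of weight $\mu$ by
$\sum_\nu\dim E[\nu]\,q^{2(\mu+\rho,\nu)}$, see \cite{D} and \cite[Chapter 6]{J2}.
\end{itemize}
For $V\in\Fin_q(\g)$ we write $[V:X]$ for the multiplicity of $X$ in the classical $\g$-module
with the same character, restricted to $\kk$.

\subsection{Central characters}

Let $\chi_\xi(E)$ be the scalar by which $z_E$ acts on $Z(\xi)$.

\begin{lemma}\label{linkage}
For $\xi,\eta\in\La$, one has $\chi_\xi=\chi_\eta$ if and only if $\eta\in W_\kk\cdot\xi$.
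\end{lemma}
\begin{proof}
Put $x=\xi+\ka$ and $\iota=q^{a+1/2}$, so that $\iota^2=-1$. By (D), $\chi_\xi(E)$ is the value of
$\Char(E)$ at $e^{\ve_i/2}=t_i$, where $t_i=q^{(\la+\xi+\rho,\ve_i)}=\iota q^{x_i}$.
The characters of $\g$ span the algebra generated by the symmetric polynomials in $t_i^2+t_i^{-2}$
and the spin character $\prod_i(t_i+t_i^{-1})$. Now
$$
t_i^2+t_i^{-2}=-(q^{2x_i}+q^{-2x_i}),\qquad
\prod_i(t_i+t_i^{-1})=\iota^n\prod_i(q^{x_i}-q^{-x_i}).
$$
As $2x_i\in\Z$ and $q$ is not a root of unity, knowing the symmetric polynomials is the same as knowing the
multiset $\{|x_i|\}$. Given this multiset, knowing the spin character is the same as knowing the sign of
$x_1\cdots x_n$. These data form a complete invariant of the orbit $W_\kk x$.
\end{proof}

The $z_E$ commute and preserve weight spaces. So every $N\in\Oc_\la$ is the direct sum of their joint
generalized eigenspaces, which we call blocks. A non-zero block contains a singular vector, hence belongs to some
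$\chi_\xi$; we denote it by $N^{[\xi]}$. The functor $N\mapsto N^{[\xi]}$ is exact.
By Lemma \ref{linkage}, the singular vectors of $N^{[\xi]}$ have weights in $\la+W_\kk\cdot\xi$.

\begin{lemma}\label{block-char}
The series $D\,\Char(N^{[\xi]})$ is the part of $D\,\Char(N)$ supported on $\la+W_\kk\cdot\xi$.
\end{lemma}
\begin{proof}
Different blocks correspond to disjoint orbits, so it suffices to show that $D\,\Char(N)$ is supported on
$\la+W_\kk\cdot\xi$ when $N=N^{[\xi]}\neq0$. We use induction on the number of points of this finite set that are
$\leqslant$ some weight of $N$. A maximal weight $\la+\eta$ of $N$ is such a point. A basis of its weight space defines a map
$Z(\eta)^{\oplus m}\to N$. For the kernel and the cokernel of this map the number is smaller, because $\la+\eta$ no longer counts.
Since $D\,\Char\,Z(\eta)=e^{\la+\eta}$, the claim follows.
\end{proof}

\section{Pseudo-parabolic modules}

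In this section we present the base module as a cokernel of a map between Verma modules, translate this
presentation to the other blocks, and decompose the tensor products.

\subsection{The base module}

Let $v$ be the highest vector of $Z(0)$. The base module $M$ is the quotient of $Z(0)$ by the submodule generated by
$f_iv$, $i\geqslant 2$, and $\hat f_\dt v$. For $n=1$ there are no relations.

\begin{lemma}\label{presentation}
There is an exact sequence
\begin{equation}\label{pres}
\bigoplus_{\al\in\Pi_\kk}Z(s_\al\cdot 0)\longrightarrow Z(0)\longrightarrow M\longrightarrow 0
\end{equation}
in which each map $Z(s_\al\cdot0)\to Z(0)$ is injective.
\end{lemma}
\begin{proof}
We have $s_\al\cdot0=-\al$ for $\al\in\Pi_\kk$. The vectors $f_iv$, $i\geqslant2$, are singular because
$(\la,\al_i)=0$. Modulo the submodule generated by $f_2v$, we may replace $\hat f_\dt v$ with the non-zero vector
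$$
u=f_2f_1^2v-[2]f_1f_2f_1v+\tfrac12[2]f_1^2f_2v
$$
of weight $\la-\dt$. It remains to check that $u$ is singular. Clearly $e_iu=0$ for $i\geqslant3$, and
$e_2u=([2]-[2])f_1^2v=0$. Finally,
$$
e_1u=\bigl([a]+[a-1]-[2][a]\bigr)f_2f_1v+\tfrac12[2]\bigl([a+1]-[a]\bigr)f_1f_2v .
$$
Both coefficients vanish: $[a+1]=[a]$ because $q^{2a+1}=-1$, and $[a-1]+[a+1]=[2][a]$.
\end{proof}

In particular, the image of $v$ in $M$ is non-zero. We denote it by $v$ as well.

\begin{propn}\label{base}
One has $\Char(M)=e^\la\prod_{i=1}^n(1-e^{-\ve_i})^{-1}$. Every singular vector in $M$ is a multiple of $v$.
\end{propn}
\begin{proof}
Put $v_m=f_1^mv$. For $m\geqslant1$,
\begin{equation}\label{e1}
e_1v_m=\sum_{j=0}^{m-1}[a-j]\,v_{m-1}
=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}}\Bigl[a-\frac{m-1}{2}\Bigr]v_{m-1}.
\end{equation}
The coefficient is non-zero since $q^{2a-m+1}=-q^{-m}\neq1$. Hence all $v_m$ are non-zero, and only $v_0$ is singular.
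This settles the case $n=1$.

Let $n\geqslant2$. The recurrence $y_{j+2}-[2]y_{j+1}+y_j=0$ is solved by $y_j=[j]y_1-[j-1]y_0$.
It holds for $y_j=f_1^{m+1-j}f_2f_1^jv$, because $\hat f_\dt$ commutes with $f_1$ and kills $v$.
Here $y_0=0$, so $f_1f_2v_m=\frac{[m]}{[m+1]}f_2v_{m+1}$.
By the middle relation in (\ref{serre}), the recurrence also holds for $y_j=f_2^{k-j}f_1f_2^jv_m$. This gives
\begin{equation}\label{f1}
f_1f_2^kv_m=\Bigl(\frac{[k][m]}{[m+1]}-[k-1]\Bigr)f_2^kv_{m+1}=\frac{[m+1-k]}{[m+1]}\,f_2^kv_{m+1},
\qquad k,m\geqslant0 .
\end{equation}
Taking $k=m+2$, we get $f_2^{m+1}v_m=0$ by induction on $m$. Moreover, $v_m$ is killed by $f_i$ for
$i\geqslant3$ and by $e_i$ for $i\geqslant2$. Consider the subalgebra $U_q(\sll(n))$ with the simple roots
$\al_2,\ldots,\al_n$. By (B), $v_m$ generates over it an irreducible module $S_m$ with the character of an $m$-th symmetric power.
The weights of $S_m$ are $\la-\sum_i m_i\ve_i$ with $m_i\geqslant0$ and $\sum_im_i=m$, each of multiplicity one.
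The corresponding weight vectors are
$$
f_n^{k_n}\cdots f_3^{k_3}f_2^{k_2}v_m,\qquad k_i=m_i+\ldots+m_n .
$$
They are non-zero because each $f_i^{k_i}$ is applied to a vector killed by $e_i$ whose $h_i$-weight is $k_{i-1}\geqslant k_i$.

Since $f_1$ commutes with $f_3,\ldots,f_n$, formula (\ref{f1}) shows that $f_1S_m\subset S_{m+1}$.
So $\bigoplus_mS_m$ is stable under all $f_i$ and equals $M$, which gives the character.
A singular vector of $M$ is a highest vector of some $S_m$, and (\ref{e1}) forces $m=0$.
\end{proof}

\begin{corollary}\label{tensor}
Let $V\in\Fin_q(\g)$.
\begin{enumerate}
\item Every singular vector in $V\tp M$ has weight $\la+\nu$, where $\nu$ is a weight of $V$.
\item $V\tp M=\bigoplus_{\xi\in\La^+_\kk}(V\tp M)^{[\xi]}$, and
$\Char\,(V\tp M)^{[\xi]}=[V:X_\xi]\,\Char(X_\xi)\Char(M)$.
\end{enumerate}
\end{corollary}
\begin{proof}
1) Write a singular vector as $u=\sum_\mu u_\mu$ with $u_\mu\in V\tp M[\mu]$, and take a maximal $\mu$ with $u_\mu\neq0$.
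The component of $e_iu$ in $V\tp M[\mu+\al_i]$ is $(1\tp e_i)u_\mu$, so this vector vanishes for all $i$.
Then $M[\mu]$ contains a singular vector, and $\mu=\la$.

2) The positive roots of $\g$ are those of $\kk$ together with the $\ve_i$. So Proposition \ref{base} and the Weyl character
formula for $\kk$ give
$$
D\,\Char(X_\xi)\Char(M)=\sum_{w\in W_\kk}\det(w)\,e^{\la+w\cdot\xi}.
$$
Distinct $\xi\in\La^+_\kk$ lie in distinct orbits. It remains to expand
$\Char(V)=\sum_\xi[V:X_\xi]\Char(X_\xi)$ and apply Lemma \ref{block-char}.
\end{proof}

\subsection{Translation of the base module}

Fix $\xi\in\La^+_\kk$ and put $X=X_\xi$. The pseudo-parabolic Verma module of \cite{M} is
$$
M_{X,\la}=Z(\xi)\Big/\sum_{\al\in\Pi_\kk}Z(s_\al\cdot\xi),\qquad
s_\al\cdot\xi=\xi-\bigl((\xi,\al^\vee)+1\bigr)\al .
$$
The Verma submodules in this formula will be constructed below, and they are unique by Lemma \ref{unique}.

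Let $V_\xi\in\Fin_q(\g)$ be the irreducible module with extreme weight $\xi$. Its weights $\nu$ satisfy
$|\nu|\leqslant|\xi|$, and the weights $w\xi$, $w\in W_\kk$, have multiplicity one.
Define an exact functor on $\Oc_\la$ by
$$
T(N)=(V_\xi\tp N)^{[\xi]}.
$$

\begin{lemma}\label{length}
Let $w\in W_\kk$ and let $\nu$ be a weight of $V_\xi$. Then $w\cdot0+\nu\in W_\kk\cdot\xi$ if and only if $\nu=w\xi$.
\end{lemma}
\begin{proof}
One direction is the identity $w\cdot0+w\xi=w\cdot\xi$. For the other, put $x=\ka+\xi$.
The hypothesis says that $x'=\ka+w^{-1}\nu$ lies in $W_\kk x$. In particular $|x'|=|x|$, and
$$
0\geqslant|\nu|^2-|\xi|^2=|x'-\ka|^2-|x-\ka|^2=2(\ka,x-x').
$$
Since $x$ is $\kk$-dominant, $x-x'$ is a non-negative combination of the roots $\al\in\Pi_\kk$, and $(\ka,\al)=1$ for each of them.
Therefore $x'=x$, that is, $\nu=w\xi$.
\end{proof}

\begin{propn}\label{translate}
$T(M)\simeq M_{X,\la}$.
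\end{propn}
\begin{proof}
By (C) and Lemmas \ref{linkage} and \ref{length}, exactly one Verma factor of $V_\xi\tp Z(w\cdot0)$ belongs to the block of $\xi$, and
$T\bigl(Z(w\cdot0)\bigr)\simeq Z(w\cdot\xi)$. So $T$ takes (\ref{pres}) to an exact sequence
$$
\bigoplus_{\al\in\Pi_\kk}Z(s_\al\cdot\xi)\longrightarrow Z(\xi)\longrightarrow T(M)\longrightarrow0
$$
in which each map $Z(s_\al\cdot\xi)\to Z(\xi)$ is injective.
\end{proof}

\subsection{Decomposition of tensor products}

\begin{thm}\label{main}
Let $q$ be any non-zero complex number that is not a root of unity.
\begin{enumerate}
\item For every $X=X_\xi$, $\xi\in\La^+_\kk$, the module $M_{X,\la}$ is irreducible, and
$\Char(M_{X,\la})=\Char(X)\Char(M)$.
\item For every $V\in\Fin_q(\g)$, the module $V\tp M$ is completely reducible, and
$$
V\tp M\simeq\bigoplus_iM_{X_i,\la},
$$
where $\bigoplus_iX_i$ is an irreducible decomposition of the classical counterpart of $V$ over $\kk$.
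\end{enumerate}
\end{thm}
\begin{proof}
1) By Proposition \ref{translate}, $M_{X,\la}$ is the block $(V_\xi\tp M)^{[\xi]}$.
Let $\la+\nu$ be the weight of a singular vector in it. Then $\nu\in W_\kk\cdot\xi$, and $\nu$ is a weight of $V_\xi$ by
Corollary \ref{tensor}, 1). Lemma \ref{length} with $w=1$ gives $\nu=\xi$.
So every non-zero submodule of $M_{X,\la}$ contains the highest vector, and $M_{X,\la}$ is irreducible.
By Corollary \ref{tensor}, 2), its character is a multiple of $\Char(X)\Char(M)$.
The factor is $1$ because the highest weight has multiplicity one.

2) Let $N=(V\tp M)^{[\xi]}$, $L=M_{X_\xi,\la}$ and $m=[V:X_\xi]$. By Corollary \ref{tensor}, 2), it suffices to prove that
$N\simeq L^{\oplus m}$, and we already know that $\Char(N)=m\,\Char(L)$.
Thus $N[\la+\xi]$ has dimension $m$ and is killed by all $e_i$. A basis of it defines a map
$\varphi\colon Z(\xi)^{\oplus m}\to N$ whose kernel has no vectors of weight $\la+\xi$.
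The kernel therefore projects into the maximal proper submodule of each copy of $Z(\xi)$, so $L^{\oplus m}$ is a quotient of
$\mathrm{Im}\,\varphi\subset N$. As $N$ and $L^{\oplus m}$ have the same character,
$N=\mathrm{Im}\,\varphi\simeq L^{\oplus m}$.
\end{proof}

Theorem 3.7 of \cite{M} is stated for the submodules $M'_{X_i,\la}\subset V\tp M$ generated by a weight basis of the
span of singular vectors. By Theorem \ref{main}, these submodules are irreducible, their sum is direct and equals $V\tp M$, and
$M'_{X_i,\la}\simeq M_{X_i,\la}$. This gives all three assertions of that theorem.
The last one now holds for all $q$, which is Conjecture 1 of \cite{M}.

\section{Projective modules over the quantum sphere}

We finish by recording how Theorem \ref{main} yields vector bundles.
For $N\in\Oc_\la$, let $\Gamma(N)$ be the locally finite part of $\Hom_\C(M,N)$ under the adjoint action, that is, the sum of
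its submodules from $\Fin_q(\g)$. As in \cite[\S4.1]{M} and \cite{M6}, the quantized coordinate ring of $\Sbb^{2n}$
is realized as the algebra $\Ac=\Gamma(M)$. Composition makes $\Gamma(N)$ an equivariant right $\Ac$-module.

\begin{corollary}
Let $X$ be an irreducible $\kk$-constituent of $V\in\Fin_q(\g)$. Then $\Gamma(M_{X,\la})$ is an equivariant direct summand of the free
$\Ac$-module $V\tp\Ac$, hence finitely generated and projective. Every irreducible $E\in\Fin_q(\g)$ occurs in it with the same
multiplicity as in the space of sections of the classical equivariant bundle with fiber $X$.
\end{corollary}
\begin{proof}
We have $\Hom_\C(M,V\tp M)=V\tp\End(M)$. Taking the locally finite part commutes with tensoring by $V$, because $V$ has a dual in
$\Fin_q(\g)$. So $\Gamma(V\tp M)=V\tp\Ac$, and the first claim follows by applying $\Gamma$ to Theorem \ref{main}, 2). Next,
$$
\Hom_{U_q(\g)}\bigl(E,\Gamma(M_{X,\la})\bigr)\simeq\Hom_{U_q(\g)}(E\tp M,M_{X,\la})
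$$
has dimension $[E:X]$, again by Theorem \ref{main}. By Frobenius reciprocity, this is the classical multiplicity.
\end{proof}

These are the two properties by which $\Gamma(M_{X,\la})$ is recognized as a quantized vector bundle in the proof of
\cite[Theorem 4.2]{M}. We do not revisit the second realization in \cite{M}, which uses coideal subalgebras.

\appendix
\section{Maps between Verma modules}

The following fact serves only to make the definition of $M_{X,\la}$ unambiguous.
We include the classical argument, due to Verma, cf. \cite[\S4.2]{Hum}.

\begin{lemma}\label{unique}
For $\xi,\eta\in\La$, one has $\dim\Hom_{U_q(\g)}\bigl(Z(\eta),Z(\xi)\bigr)\leqslant1$.
\end{lemma}
\begin{proof}
By Lemma \ref{linkage}, the singular vectors of $Z(\eta)$ have finitely many weights. One of minimal weight generates an irreducible
submodule $S$. Let $\varphi,\psi\colon Z(\eta)\to Z(\xi)$ be non-zero maps; they are injective by (A).
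Any two non-zero left ideals of the Noetherian domain $U_q(\g_-)$ have a non-zero intersection, so $\varphi(S)=\psi(S)$.
Then $\varphi-c\psi$ kills the highest vector of $S$ for some $c\in\C$. It is not injective, so it is zero.
\end{proof}

\end{document}
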